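\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{The dimension of fires in the planar forest fire model via ages and firebreaks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the geometry of fires in the Drossel--Schwabl model on the square lattice, in which trees grow at rate one and lightning, arriving at rate $\lambda$ per site, burns whole clusters. Simulations have suggested that for small $\lambda$ the large fires are fractals of dimension slightly below two. We prove that a square of side $L$ sees only $L^{o(1)}$ macroscopically branching fires per unit time, uniformly in $\lambda$ and in the size of the system. Consequently, apart from fires whose total burning rate per site vanishes as $\lambda\to0$, every fire either has dimension two or has no macroscopic branching. We also show that the one-arm exponent of the vacant set is zero in every nontrivial limit of the stationary state. The proofs start from the fact that the forest is an inhomogeneous percolation given the ages of the sites. We show that a burnt cluster remains a firebreak for time $L^{-o(1)}$, by a planar counting argument that needs no crossing estimates or arm exponents.
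\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider a forest on a square grid. Trees appear on vacant sites at rate one, and each site is struck by lightning at a small rate $\lambda$. A strike destroys the whole cluster of trees that it hits. This model of Drossel and Schwabl \cite{DS} (see also Henley \cite{Henley}) is a standard candidate for \emph{self-organized criticality}. The proposal is that, as $\lambda\to0$, growth and burning hold the forest in a scale-invariant state in which fires are large fractal sets.

On the complete graph, self-organized criticality is a theorem of R\'ath and T\'oth \cite{RT}. Crane, R\'ath and Yeo \cite{CRY} identified the structure behind it. Given the \emph{ages} of the vertices, the state is an inhomogeneous random graph, and the associated branching process is exactly critical at all times after gelation. Each fire burns a vanishing fraction of the system, so that burning is a continuous process in the limit.

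In the plane, where the model is mostly simulated, the picture has been disputed for thirty years. Estimates of the fractal dimension of fires include $2.0$ \cite{Gr93}, $1.96$ \cite{CDS} and $1.98$ \cite{Gr02}, and the last of these papers argues that the observed scaling laws are transient. The rigorous results on the geometry of planar fires that we know of concern the first wave of fires, when the forest is still a perturbation of Bernoulli percolation. The stationary forest has been shaped by infinitely many earlier fires, and its law is unknown.

Our purpose is to show that the geometry of fires can be controlled without knowing that law. Call a fire \emph{branching} if it contains three macroscopic legs, each of which ends far from the other two. Our first main result, Theorem~\ref{thm:rare}, says that a square of side $L$ sees only $L^{o(1)}$ branching fires per unit time. A square receives of order $L^2$ new trees per unit time, so branching fires can remove a noticeable share of them only by being nearly solid. Theorem~\ref{thm:dim} makes this precise: the fires $F$ that are branching and satisfy
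\[
|F|\le \diam(F)^{2-\varepsilon}
\]
burn at most $C_\varepsilon\lambda^{\varepsilon/10}$ trees per site per unit time. Hence the planar forest is not kept in balance by ramified fractal fires of any dimension below two. Theorem~\ref{thm:arm} gives a consequence for the forest at a fixed time.

We state two limitations at the outset. We do not exclude fires without any macroscopic branching, that is, fires that look like a single thread. We also do not prove that the total burning rate stays bounded away from zero, so our bounds are on absolute rates. Simulations put the total rate near $0.59$ trees per site per unit time \cite{Gr02}.

The mechanism is that a burnt cluster, together with its vacant boundary, is a long-lived firebreak. Regrowth can breach it quickly only if it has many bottlenecks, and Theorem~\ref{thm:neck} shows that it does not. Suppose a cluster has $m$ bottlenecks in series. By removing a few trees we can split it, in about $m$ ways, into two adjacent clusters with $m/4$ bottlenecks each. The age representation bounds the cost of this removal. A planar graph has bounded average degree, so the number of adjacent pairs of such clusters is comparable to the number of such clusters. Thus clusters with $m$ bottlenecks are rarer, by a power of $m$, than clusters with $m/4$, and iterating gives superpolynomial decay. The argument fails on the complete graph, where all clusters are adjacent.

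\section{Statements of results}

The model is defined in \S\ref{ss:model} and the geometric notions in \S\ref{ss:tripods} and \S\ref{ss:scars}. The theorems are in \S\ref{ss:main}. Earlier work is discussed in \S\ref{ss:other}, open questions in \S\ref{ss:open}, and the plan of the proofs in \S\ref{ss:overview}.

\subsection{The planar forest fire}\label{ss:model}

Let $\G=\{1,\dots,n\}^2$. Paths, adjacency and clusters refer to nearest-neighbour edges. Distances and diameters refer to the $\ell^\infty$ norm unless a graph is specified, and $B_R(z)=\{v\in\G:|v-z|\le R\}$.

\begin{definition}[Graphical construction]
Let $0<\lambda\le1$. Each site carries a Poisson process of \emph{growth marks} of rate $1$ and a Poisson process of \emph{strikes} of rate $\lambda$, all independent. The set $\eta_t\subseteq\G$ of occupied sites, or \emph{trees}, is right-continuous in $t$ and evolves as follows.
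\begin{enumerate}[(i)]
\item A growth mark makes its site occupied.
\item A strike at an occupied site makes the cluster of that site vacant. We call this event a \emph{fire}, and we identify it with the set of trees burnt.
\end{enumerate}
\end{definition}

This finite Markov chain is irreducible, so it has a unique stationary law. \emph{Throughout, the process starts either from $\eta_0=\emptyset$ or from its stationary law, and no constant depends on $n$, $\lambda$ or the time $t\ge0$.}

\subsection{Tripods}\label{ss:tripods}

\begin{definition}[Tripod]
An \emph{$r$-tripod} is a union of three paths, its \emph{legs}, which start from a common site and have the following property. The far end of each leg, its \emph{foot}, is at distance at least $r$ from every site of the other two legs.
\end{definition}

The legs need not be disjoint. A solid square of side $2r+1$ contains an $r$-tripod, and so does a T-shape with arms of length $r$. A path or a cycle of width one contains none. A large connected set with no $r$-tripod should be pictured as a thread or a loop at resolution $r$.

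\subsection{Scars and necklaces}\label{ss:scars}

\begin{definition}[Regions and scars]
A set $\Lambda_0\subseteq\G$ is \emph{regular at scale $L$} if its diameter is at most $2L$ and, for all $z\in\Lambda_0$ and $1\le j\le\log L$, the \emph{ring} $\{v\in\Lambda_0:|v-z|=j\}$ is connected or empty. A \emph{$q$-region} $\Lambda$ is a regular set with at most $q$ sites deleted.

A \emph{$\Lambda$-cluster} is a connected component of the occupied sites of $\Lambda$. For $F\subseteq\Lambda$, the \emph{scar} $H(F)$ is the plane graph consisting of $F$ and of all edges between sites of $\Lambda$ that have at least one endpoint in $F$.
\end{definition}

A region has at most $9L^2$ sites. Distinct $\Lambda$-clusters have edge-disjoint scars. Immediately after a $\Lambda$-cluster burns, all vertices of its scar are vacant.

\begin{definition}[Necklaces and chains]
A \emph{$k$-necklace of length $m\ge3$} in a connected graph is a partition of its vertices into $m$ nonempty, cyclically ordered \emph{classes} such that
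\begin{itemize}
\item every edge lies within a class or joins two consecutive classes;
\item each \emph{link}, meaning the set of edges between two consecutive classes, has at most $k$ edges.
\end{itemize}
At most one link can be empty. If one is, the necklace is called a \emph{$k$-chain}.
\end{definition}

A quantity is \emph{negligible} if, for every $K$, it is at most $L^{-K}$ for all $L\ge L_0$. Here $L_0$ may depend on $K$ and on the fixed parameters $k,q,\alpha,\gamma$, but not on $n,\lambda,t$ or the region. The notation $o(1)$ refers to $L\to\infty$ and is uniform in the same sense.

\subsection{Main results}\label{ss:main}

\begin{theorem}[Branching fires are rare]\label{thm:rare}
For every $\gamma>0$ there is an $L_0$ with the following property. Let $L\ge L_0$, let $(\log L)^2\le r\le L$, and let $Q\subseteq\G$ be a square of $L\times L$ sites. Then the expected number of fires during $[t,t+1]$ that contain an $r$-tripod inside $Q$ is at most
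\[
(L/r)^6\,L^{\gamma}.
\]
\end{theorem}

The next result turns this into a statement about dimension, both for whole fires and at every intermediate scale.

\begin{theorem}[Branching fires have dimension two]\label{thm:dim}
For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that the following hold.
\begin{enumerate}[(i)]
\item Consider the fires $F$ during $[t,t+1]$ that satisfy $|F|\le\diam(F)^{2-\varepsilon}$ and contain a $\diam(F)^{1-\varepsilon/10}$-tripod. The expected total number of trees in these fires is at most $C_\varepsilon\lambda^{\varepsilon/10}n^2$.
\item Let $1\le R\le n$ be an integer. Consider the pairs $(F,x)$, where $F$ is a fire during $[t,t+1]$ and $x\in F$, such that $F\cap B_R(x)$ has at most $R^{2-\varepsilon}$ sites and contains an $R^{1-\varepsilon/10}$-tripod. The expected number of these pairs is at most $C_\varepsilon R^{-3\varepsilon/10}n^2$.
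\end{enumerate}
\end{theorem}

\begin{remark}
In the stationary state, trees burn at the same total rate as they grow, which is $n^2$ times the density of vacant sites. In the scaling theory of \cite{CDS} this rate is carried by fires near the cutoff size, and these have a fractal dimension $\mu$. If those fires branch, Theorem~\ref{thm:dim}(i) forces $\mu=2$. The theorem does allow fractal fires that burn a vanishing share of the trees.
\end{remark}

\begin{theorem}[Vacant arms]\label{thm:arm}
Let the process be stationary, and fix $\gamma\in(0,1]$ and $K\ge1$. Let $L\ge L_0(\gamma,K)$ be an integer and let $z$ be a site with $z+[-L,L]^2\subseteq[1,n]^2$. Then the probability that a path of vacant sites joins $z$ to a site at distance $L$ is at least
\[
\tfrac12L^{-\gamma}\big(\P(z\notin\eta_0)-9\lambda L^2-L^{-K}\big).
\]
\end{theorem}

Thus, in any limit of stationary laws as $\lambda\to0$, seen from sites receding from the boundary, either the origin is almost surely occupied or its vacant one-arm probability is $L^{-o(1)}$. For critical percolation that probability is at most a negative power of $L$.

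All three theorems rest on the following estimate.

\begin{theorem}[Scars have no long necklaces]\label{thm:neck}
Fix integers $k,q\ge0$ and $\alpha>0$, and let $\Lambda$ be a $q$-region at scale $L$. The probability that the scar of some $\Lambda$-cluster of $\eta_t$ has a $k$-necklace of length at least $L^\alpha$ is negligible.
\end{theorem}

\subsection{Relation to other work}\label{ss:other}

\subsubsection{Mean field forest fires}

Lemma~\ref{lem:ages} is the lattice form of the central observation of Crane, R\'ath and Yeo \cite{CRY}, that edges are conditionally independent given the ages. They go on to determine the limiting law of the ages. We cannot do so in the plane, and we use only that conditional independence and a mild regularity property of the ages. For comparison with Theorem~\ref{thm:dim}, the fires in Crane's description of the mean field steady state \cite{Crane} are infinite one-ended trees.

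\subsubsection{Self-destructive percolation and the first wave of fires}

The idea that a planar fire leaves a lasting barrier is due to van den Berg and Brouwer \cite{vdBB1,vdBB2}. Kiss, Manolescu and Sidoravicius \cite{KMS} proved it for critical Bernoulli percolation, and thereby showed that the forest fire with instantaneous burning of infinite clusters does not exist on $\mathbb Z^2$. Van den Berg and Nolin \cite{vdBN} extended their estimate in order to follow a forest fire process somewhat beyond the critical time.

These are the closest predecessors of our Proposition~\ref{prop:firebreak}. Their barriers last for a time bounded below uniformly in the scale, which is stronger than our $L^{-o(1)}$. Their proofs use box-crossing estimates and the six-arm exponent of Bernoulli percolation. Neither is available for the stationary forest, and Theorem~\ref{thm:neck} takes their place. We keep from \cite{KMS} the definition of the barrier as the cluster together with its boundary, and the idea of summing over the possible sets of passage points.

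\subsubsection{Simulations}

Theorem~\ref{thm:dim} supports the view \cite{Gr93,SDS} that the dominant fires are compact, against the dimension below two reported in \cite{CDS,Henley}. Grassberger \cite{Gr02} conjectured that the density tends to the percolation threshold, and left open whether the limit is ordinary critical percolation. By Theorem~\ref{thm:arm} it is not.

\subsubsection{Combinatorial tools}

We use the sunflower lemma of Erd\H os and Rado \cite{ER}, stated in \S\ref{ss:sun}. The last step in the proof of Theorem~\ref{thm:rare} is a quantitative relative of Moore's theorem \cite{Moore} that the plane does not contain uncountably many disjoint triods. Comparing probabilities by a multi-valued map, as in \S\ref{s:neck}, is a standard device in percolation.

\subsection{Open questions}\label{ss:open}

\begin{enumerate}
\item Does a typical tree burn in a branching fire? We expect so. The obstacle is a forest organized into long parallel lanes, which planarity does not forbid.
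\item Can the factor $L^\gamma$ in Theorem~\ref{thm:rare} be replaced by a constant? Branching fires would then have positive density.
\item Is the stationary density of vacant sites bounded away from zero when $n\to\infty$ and then $\lambda\to0$?
\item Do limits of the stationary law contain infinite occupied clusters?
\end{enumerate}

\subsection{Overview of the proofs}\label{ss:overview}

In \S\ref{s:ages} we use ages to bound the cost of removing the trees at a bottleneck. The deterministic \S\ref{s:plane} bounds the number of ways to undo such a removal. These two estimates are combined in \S\ref{s:neck} to prove Theorem~\ref{thm:neck}. In \S\ref{s:fire} we show that scars are firebreaks and deduce Theorems \ref{thm:rare}, \ref{thm:dim} and~\ref{thm:arm}. That section depends only on Theorem~\ref{thm:neck} and \S\ref{ss:sun}.

We call a minimal nonempty edge cut of a connected graph a \emph{bond}. Both sides of a bond are connected. In a plane graph $H$, the bonds correspond to the simple cycles of the dual multigraph $H^*$.

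\section{Ages and the removal of trees}\label{s:ages}

In \S\ref{ss:ages} we show that young trees can be removed at a small cost. In \S\ref{ss:young} we show that a bottleneck can always be blocked by removing young trees.

In this section the process starts from the empty configuration. We fix $t$, $k$ and a $q$-region $\Lambda$ at scale $L$, and write $\eta=\eta_t\cap\Lambda$. For convenience we extend the growth marks to negative times, where they have no effect, and put $\eta_s=\emptyset$ for $s<0$. We use the parameters
\begin{equation}\label{eq:param}
\begin{gathered}
\rho=\lfloor(\log L)^{1/3}\rfloor,\qquad d=(2\rho+1)^2,\qquad \sigma=(\log L)^{0.2},\\
T=\lceil(\log L)^{0.8}\rceil,\qquad T'=\lceil(\log L)^{0.9}\rceil,\\
W=(\log L)(\log\log L)^{1/2},\qquad \kappa=(\log L)(\log\log L)^{-1/4}.
\end{gathered}
\end{equation}

\subsection{The forest given the ages}\label{ss:ages}

The \emph{footprint} of a strike consists of the struck site, the trees burnt (if any), and the neighbours of those trees. Let $\tau_v$ be the last time in $[0,t]$ at which $v$ belongs to a footprint, with $\tau_v=0$ if there is none. The \emph{age} of $v$ is $t-\tau_v$.

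\begin{lemma}[Conditional independence]\label{lem:ages}
For $s\in[\tau_v,t]$, the site $v$ is occupied at time $s$ if and only if it has a growth mark in $(\tau_v,s]$. Given the strikes up to time $t$ and their footprints, the growth marks at the sites $v$ during $(\tau_v,t]$ are independent Poisson processes of rate one.
\end{lemma}

\begin{proof}
The first assertion holds because $v$ is vacant at time $\tau_v$ and does not burn during $(\tau_v,t]$.

For the second, condition on the strikes and fix a possible sequence $D_1,\dots,D_J$ of footprints. This determines every $\tau_v$. Suppose the first $j-1$ footprints are as prescribed. Whether the next one equals $D_j$ depends only on the states of the sites of $D_j$ just before the $j$th strike. The state of such a site $v$ is determined by its marks since its previous footprint, and these marks precede $\tau_v$. So the event that the whole sequence is as prescribed depends only on the marks at each $v$ during $[0,\tau_v]$.
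\end{proof}

Let $\eta^u$ be the set of sites of $\Lambda$ that are occupied throughout $[t-u,t]$. We call $S\subseteq\eta$ \emph{removable} if there is an integer $u\in(T,T']$ such that $S\cap\eta^u=\emptyset$ and $u|S|\le\kappa$. Subsets of removable sets are removable. For large $L$, a removable set has at most $\sigma$ sites.

\begin{lemma}[Cost of removal]\label{lem:remove}
For every nonnegative function $\Phi$ of two subsets of $\Lambda$,
\[
\E\sum_{S\text{ removable}}\Phi(\eta\setminus S,S)\le T'e^{\kappa}\;\E\sum_{S\subseteq\Lambda\setminus\eta}\Phi(\eta,S).
\]
Moreover $T'e^\kappa=L^{o(1)}$.
\end{lemma}

\begin{proof}
Fix $u$, and condition on the strikes, the footprints and $\eta^u$. By Lemma~\ref{lem:ages} the sites of $\Lambda\setminus\eta^u$ are independent, and each is vacant with probability at least $e^{-u}$. Hence, if $S\subseteq\omega$ is disjoint from $\eta^u$, the conditional probability of $\{\eta=\omega\}$ is at most $e^{u|S|}$ times that of $\{\eta=\omega\setminus S\}$. Multiply by $\Phi(\omega\setminus S,S)$ and sum over $\omega$ and over $S$ with $u|S|\le\kappa$. Then take expectations and sum over $u$.
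\end{proof}

\subsection{Bottlenecks can be blocked by removing young trees}\label{ss:young}

Old trees are expensive to remove. However, a large old cluster has had time to thicken, so it cannot sit at a bottleneck.

Let $g_v$ be the length of the longest subinterval of $[t-T',t]$ with no growth mark at $v$. Let $\mathcal E$ be the event that
\begin{equation}\label{eq:gaps}
\sum_{v\in B_{\rho+1}(z)}g_v\le W\qquad\text{for all }z\in\Lambda .
\end{equation}
The $g_v$ are independent and $\P(g_v>x)\le(T'+1)e^{1-x}$, so $\E e^{g_v/2}\le4T'$ for large $L$. Therefore
\[
\P(\mathcal E^c)\le9L^2(4T')^{(2\rho+3)^2}e^{-W/2},
\]
which is negligible.

\begin{lemma}[Blocking a bottleneck]\label{lem:block}
The following holds on $\mathcal E$ when $L$ is large. Let $F$ be a $\Lambda$-cluster of $\eta$. Let $\Pi$ be a bond of $H(F)$ with at most $k$ edges, each side of which has more than $d$ vertices. Let $Y$ be the set of endpoints of edges of $\Pi$ that lie in $F$. Then there is a removable set $\Sigma\subseteq F$ such that
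\begin{enumerate}[(i)]
\item each site of $\Sigma$ is joined to $Y$ by a path in $F$ with at most $d$ steps;
\item $\Sigma$ meets every path in $F$ that reaches $Y$ from a site at $H(F)$-distance more than $d$ from $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in Y$ let $C^u(z)$ be the component of $z$ in $\eta^u$, or the empty set if $z\notin\eta^u$. We first show that
\begin{equation}\label{eq:small}
C^T(z)\subseteq B_\rho(z).
\end{equation}
Suppose not. Then $C^T(z)$ meets each of the first $\rho$ rings around $z$. Call such a ring \emph{good} if it contains none of the deleted sites and the sum of $g_v$ over the ring is less than $T$. By \eqref{eq:gaps}, at least $\rho-q-W/T>k$ rings are good.

A good ring is contained in $F$. To see this, follow a simple path in the ring from a site of $C^T(z)$. Its successive sites have growth marks at increasing times in $(t-T,t)$. Each of these sites stays occupied from that mark until time $t$, since a fire that burnt it would also burn its predecessor.

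Each side of $\Pi$ is connected, contains $z$ or a neighbour of $z$, and leaves $B_\rho(z)$. So both sides meet every good ring, and every good ring contains an edge of $\Pi$. This contradicts $|\Pi|\le k$ and proves \eqref{eq:small}.

For an integer $u\in(T,T']$, let $\Sigma^u(z)$ be the outer boundary of $C^u(z)$ in $\Lambda$ if $z\in\eta^u$, and let $\Sigma^u(z)=\{z\}$ otherwise. This set is disjoint from $\eta^u$ and is contained in $B_{\rho+1}(z)$. Suppose that $v$ is in the outer boundary of $C^u(z)$ for two values $u_1<u_2$. Then $v$ has a neighbour that is occupied throughout $[t-u_2,t]$. A growth mark at $v$ during $[t-u_2,t-u_1]$ would therefore put $v$ in $\eta^{u_1}$, which is impossible. Hence $u_2-u_1\le g_v$, and
\[
\sum_{T<u\le T'}|\Sigma^u(z)|\le T'+\sum_{v\in B_{\rho+1}(z)}(g_v+1)\le2W .
\]
Put $\Sigma^u=\bigcup_{z\in Y}\Sigma^u(z)$, so that $\sum_u|\Sigma^u|\le4kW$. On the other hand,
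\[
\sum_{T<u\le T'}\frac{\kappa}{u}\sim\frac{\kappa\log\log L}{10},
\]
which is much larger than $W$. So $u|\Sigma^u|\le\kappa$ for some $u$, and $\Sigma=\Sigma^u\cap F$ is removable. Properties (i) and (ii) follow because each $C^u(z)$ is a connected subset of $F$ with at most $d$ sites.
\end{proof}

\section{Necklaces in plane graphs}\label{s:plane}

This section is deterministic. In \S\ref{ss:sun} we show that many short dual paths produce a necklace. In \S\ref{ss:seams} we use this to count the ways of joining two clusters through a bottleneck. Constants $C_k$ depend only on $k$ and may change from line to line.

Two consequences of the definition of a necklace will be used repeatedly. Let $H'$ be a connected subgraph of a graph with a $k$-necklace, and let $m\ge3$.
\begin{enumerate}
\item[(N1)] If $H'$ meets $m$ classes, then it inherits a $k$-necklace of length $m$. This is a chain if some link contains no edge of $H'$.
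\item[(N2)] If $m$ consecutive links each contain between $1$ and $k'$ edges of $H'$, then $H'$ has a $k'$-necklace of length $m$. It is obtained by keeping the $m-1$ classes between these links and merging the others.
\end{enumerate}

\subsection{Sunflowers of dual paths}\label{ss:sun}

A \emph{sunflower} is a family of sets whose pairwise intersections all equal the same set, called the \emph{kernel}. The Erd\H os--Rado lemma \cite{ER} states that any family of more than $j!\,N^j$ distinct sets, each with at most $j$ elements, contains a sunflower with $N$ members.

Let $H$ be a connected plane graph and $k\ge1$. Let $\mathcal P$ be one of the following families:
\begin{enumerate}[(a)]
\item the simple paths in $H^*$ with at most $k$ edges that join two given distinct faces;
\item the simple cycles in $H^*$ with at most $k$ edges that separate two given vertices.
\end{enumerate}
We identify a member of $\mathcal P$ with the set consisting of the edges of $H$ that it crosses and the faces of $H$ that it visits.

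\begin{lemma}[A sunflower gives a necklace]\label{lem:sun}
Let $M\ge3$ and $N\ge k^2M$. Suppose that $P_1,\dots,P_N\in\mathcal P$ form a sunflower with kernel $Z$, and that $z_i\in P_i\setminus Z$ for each $i$. Then $H$ has a $k$-necklace of length at least $M$ in which every nonempty link has one of the following properties:
\begin{itemize}
\item it contains one of the edges $z_i$;
\item all vertices of one of the faces $z_i$ lie in the two classes that it joins.
\end{itemize}
\end{lemma}

\begin{proof}
If an edge belongs to $Z$, then so do the faces on both sides of it.

Suppose first that $Z$ contains at least two faces, as is always true in case (a). Cut $P_i$ at the faces of $Z$, and keep the piece that contains $z_i$. These pieces are arcs with distinct endpoints in $Z$, and their interiors are pairwise disjoint. There are at most $\binom{k+1}2\le k^2$ pairs of faces in $Z$, so at least $M$ of the arcs have the same endpoints. They divide the sphere into cyclically ordered sectors. Take as classes the sets of vertices in the sectors. The links are then the sets of edges crossed by the arcs.

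Suppose next that $Z$ contains at most one face. It contains no edge, since that edge would be a dual loop and would make up the whole of each $P_i$. Thus the $P_i$ are simple closed curves that are disjoint apart from at most one common point. They all separate the same two vertices, so they are nested. The $N+1$ regions that they determine give a chain.

In both cases the classes are nonempty, because each curve crosses an edge. A face $z_i$ is visited by only one of the curves, so its vertices lie in the two regions adjacent to that curve.
\end{proof}

\begin{lemma}[Counting short dual paths]\label{lem:count}
Suppose that $H$ has no $k$-necklace of length at least $M$, where $M\ge3$. Then, for $1\le j\le k$, at most $(C_kM)^{3j}$ members of $\mathcal P$ have exactly $j$ edges.
\end{lemma}

\begin{proof}
These members are distinct sets of the same size, which is at most $2j+1$. So in any sunflower among them each member has an element outside the kernel. Now apply Lemma~\ref{lem:sun} and the Erd\H os--Rado lemma.
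\end{proof}

\subsection{Joining two clusters}\label{ss:seams}

Fix a configuration $\omega\subseteq\Lambda$. Clusters in this subsection are $\Lambda$-clusters of $\omega$. A \emph{contact} of two distinct clusters is a site of $\Lambda$ adjacent to both.

\begin{lemma}[Few pairs are in contact]\label{lem:pairs}
Among any $N$ clusters, at most $6N$ pairs have a contact.
\end{lemma}

\begin{proof}
For each such pair, choose a contact and join the two clusters by a short arc near it. The arcs at one site can be drawn without crossings, except that a north--south arc crosses an east--west arc. Separate the north--south arcs from the others and contract the clusters. This gives two simple planar graphs on $N$ vertices, each with at most $3N$ edges.
\end{proof}

Let $A$ and $B$ be distinct clusters whose set of contacts $\Gamma$ is nonempty. For $S\subseteq\Gamma$, let $F_S$ be the union of $A$, $B$, $S$ and all clusters adjacent to $S$. If $S\neq\emptyset$, this is the cluster of $\omega\cup S$ that contains $A$ and $B$. Recall $d$ and $\sigma$ from \eqref{eq:param}.

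\begin{definition}[Seam]
A \emph{seam} of $A$ and $B$ is a pair $(S,\Pi)$ such that
\begin{itemize}
\item $S\subseteq\Gamma$ and $1\le|S|\le\sigma$;
\item $\Pi$ is a bond of $H(F_S)$ with at most $k$ edges;
\item each site of $S$ is joined to an endpoint of an edge of $\Pi$ by a path in $F_S$ with at most $d$ steps.
\end{itemize}
\end{definition}

Fix an integer $\ell\ge d$. We call $\omega$ \emph{tame} if no cluster has a scar with a $(k-1)$-necklace of length at least $\ell$. The scars of distinct clusters are edge-disjoint, so (N2) gives the following property.
\begin{enumerate}
\item[(N3)] If $\omega$ is tame, then no $k$-necklace, in any graph containing the scars of two distinct clusters, has $\ell$ consecutive links that each contain an edge of both scars.
\end{enumerate}

\begin{lemma}[There are few seams]\label{lem:seams}
Suppose that $\omega$ is tame, and let $x\in A$ and $y\in B$. At most $L^{o(1)}\ell^{8k^2}$ sets $S$ belong to a seam $(S,\Pi)$ in which $\Pi$ separates $x$ from $y$.
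\end{lemma}

\begin{proof}
For $S'\subseteq\Gamma$ let $U=H(F_{S'})$. This is a connected plane graph containing $H(A)$ and $H(B)$. Call a contact $s\in\Gamma$ \emph{exposed for $S'$} if there is a bond of $U$ with at most $k$ edges that separates $x$ from $y$ and satisfies one of the following:
\begin{itemize}
\item its dual cycle visits a face of $U$ incident to $s$;
\item one of its edges has an endpoint within $U$-distance $d$ of $s$.
\end{itemize}
For each exposed contact choose such a bond, and call the relevant face or edge its \emph{witness}.

\smallskip
\emph{Step 1: at most $C_k\ell^{2k+2}$ contacts are exposed for $S'$.}
A face of $U$ is incident to at most two contacts. Otherwise $A$, $B$ and a new vertex in that face would form a planar $K_{3,3}$ minor with three contacts. An edge is the witness of at most $2(2d+1)^2$ contacts, and a dual cycle has at most $2k$ edges and faces. So a proportion at least $1/(4k(2d+1)^2)$ of the exposed contacts have distinct witnesses and distinct bonds.

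Suppose that the claimed bound fails, with $C_k$ large. Since $d\le\ell$, the Erd\H os--Rado lemma gives a sunflower consisting of $20k^2\ell+2k$ of these dual cycles. At most $2k$ of them have their witness in the kernel, and we discard these. Lemma~\ref{lem:sun} gives a $k$-necklace in $U$, of length at least $20\ell$, in which every class is within $d+1$ steps of a class that meets $\Gamma$.

The graph $H(A)$ is connected and contains $\Gamma$. So any two links without an edge of $H(A)$ cut off an arc of classes that avoids $\Gamma$, and this arc has at most $2d+2$ classes. Hence all links without an edge of $H(A)$ lie among $4d+5$ consecutive links. The same holds for $B$. It follows that at least $(20\ell-8d-10)/2\ge\ell$ consecutive links contain edges of both scars, contrary to (N3).

\smallskip
\emph{Step 2: if $(S,\Pi)$ is a seam separating $x$ from $y$ and $S'\subsetneq S$, then some site of $S\setminus S'$ is exposed for $S'$.}
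The set $F_S\setminus F_{S'}$ consists of $S\setminus S'$ and of clusters adjacent to $S\setminus S'$. These clusters contain no vertex of $U$, so each lies in a single face of $U$. Consequently, every edge of $H(F_S)$ that is not in $U$ lies in a face of $U$ incident to a site of $S\setminus S'$.

The edges of $\Pi$ that belong to $U$ separate $x$ from $y$ in $U$. So they contain a bond $\Pi'$ of $U$ that separates $x$ from $y$. If the dual cycle of $\Pi'$ visits a face incident to a site of $S\setminus S'$, then that site is exposed.

Otherwise this cycle crosses $H(F_S)$ only in the edges of $\Pi'$. Then $\Pi'$ is a cut of $H(F_S)$, and $\Pi'=\Pi$ by minimality. Take a path in $F_S$ with at most $d$ steps from an endpoint of an edge of $\Pi$ to $S\setminus S'$, and stop it at its first site in $S\setminus S'$. Its starting site is a vertex of $U$, and so belongs to $F_{S'}\cup S$. Also, every neighbour in $F_S$ of a site of $F_{S'}$ belongs to $F_{S'}\cup S$. Thus the stopped path lies in $U$, and its last site is exposed.

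\smallskip
\emph{Step 3: reconstruction.}
Start with $S'=\emptyset$. As long as $S'\ne S$, choose an exposed site $s\in S\setminus S'$ and add $S\cap B_{2d}(s)$ to $S'$. The set $S$ is covered by $2k$ balls of radius $d$, and each round exhausts a new one. So there are at most $2k$ rounds. In each round there are at most $C_k\ell^{2k+2}$ choices of $s$, and at most $(1+(4d+1)^2)^{\sigma}=L^{o(1)}$ choices of the added set. The bound follows because $2k(2k+2)\le8k^2$.
\end{proof}

\section{Scars have no long necklaces}\label{s:neck}

We now prove Theorem~\ref{thm:neck}. The event in that theorem depends only on $\eta_t$, and the law of $\eta_t$ converges to the stationary law. So it suffices to treat the empty initial configuration.

We use induction on $k$, simultaneously for all $q$ and $\alpha$. A connected graph has no $0$-necklace. Let $k\ge1$ and assume the theorem for $k-1$. In \S\ref{ss:rec} we prove a recursive inequality for chains, and in \S\ref{ss:iter} we iterate it and pass from chains to necklaces.

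\subsection{Splitting a chain}\label{ss:rec}

For $\omega\subseteq\Lambda$, let $N_m(\omega)$ be the number of clusters whose scar has a $k$-chain of length at least $m$. Write $N_m=N_m(\eta)$.

\begin{lemma}[Recursion for chains]\label{lem:rec}
Fix $\alpha>0$. Uniformly over integers $m\ge L^\alpha$,
\[
\E N_m\le L^{-\alpha/2}\,\E N_{m/4}+\text{a negligible quantity}.
\]
\end{lemma}

\begin{proof}
Take $\ell=\lceil L^{\alpha/(32k^2)}\rceil$ in the definition of tameness. By the induction hypothesis, the probability that $\eta$ is not tame is negligible.

Put $\Phi(\omega,S)=1$ if $\omega$ has two clusters $A,B$ with a seam $(S,\Pi)$ such that
\begin{enumerate}[(a)]
\item $H(A)$ and $H(B)$ both have $k$-chains of length at least $m/4$;
\item if $\omega$ is tame, then $\Pi$ separates at least half of the pairs in $A\times B$.
\end{enumerate}
Otherwise put $\Phi(\omega,S)=0$. We bound the two sides of Lemma~\ref{lem:remove}.

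\smallskip
\emph{Upper bound.} Let $\omega$ be tame. By Lemma~\ref{lem:pairs} there are at most $6N_{m/4}(\omega)$ choices of $\{A,B\}$. By (b) and Lemma~\ref{lem:seams}, averaged over $(x,y)\in A\times B$, each choice admits at most $2L^{o(1)}\ell^{8k^2}$ sets $S$. For arbitrary $\omega$ there are at most $L^{4k+1}$ possible sets $S$, because $S$ has at most $\sigma$ sites and is covered by $2k$ balls of radius $d$. Hence
\begin{equation}\label{eq:upper}
\E\sum_{S\subseteq\Lambda\setminus\eta}\Phi(\eta,S)\le L^{\alpha/4+o(1)}\,\E N_{m/4}+\text{a negligible quantity}.
\end{equation}

\smallskip
\emph{Lower bound.} We claim that on $\mathcal E$, for large $L$,
\begin{equation}\label{eq:lower}
\sum_{S\text{ removable}}\Phi(\eta\setminus S,S)\ge\frac{m}{8d+8}\,N_m .
\end{equation}
Let $F$ be counted by $N_m$. After merging classes, $H(F)$ has a chain with classes $V_1,\dots,V_m$, whose empty link is between $V_m$ and $V_1$. Put $X_i=V_1\cup\dots\cup V_i$. Every vertex of $H(F)$ is in $F$ or adjacent to $F$, so we can choose $x_0\in F\cap X_2$ and $y_0\in F\setminus X_{m-2}$.

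We first arrange that the links are bonds. For $2\le i\le m-2$, replace $X_i$ by its component that contains $x_0$. Then add to it all components of its complement except the one that contains $y_0$. The new sets $X_i$ increase with $i$. Their edge boundaries $\Pi_i$ are bonds contained in the old links, and so are pairwise disjoint. Thus they define a $k$-chain, which we use from now on.

Put $w=\ell+d+2$. Call an index $i\in[m/3,2m/3]$ \emph{balanced} if
\[
|F\cap X_{i+w}|\le\tfrac43|F\cap X_{i-w}|\quad\text{and}\quad|F\setminus X_{i-w}|\le\tfrac43|F\setminus X_{i+w}| .
\]
These cardinalities are monotone in $i$ and lie between $1$ and $9L^2$. So each residue class modulo $2w$ contains only $O(\log L)$ unbalanced indices. Since $w\log L=o(m)$, at least $m/4$ indices are balanced.

Fix a balanced $i$ and apply Lemma~\ref{lem:block} to $\Pi_i$. The resulting set $\Sigma$ contains neither $x_0$ nor $y_0$, and it meets every path in $F$ between them. Let $S\subseteq\Sigma$ be minimal with the latter property. Then $S$ is removable, and
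\begin{equation}\label{eq:Sloc}
S\subseteq X_{i+d+1}\setminus X_{i-d-1}.
\end{equation}
Put $\omega=\eta\setminus S$, and let $A$ and $B$ be the clusters of $x_0$ and $y_0$ in $\omega$. By minimality, every site of $S$ is a contact of $A$ and $B$. Also $F_S=F$, so $(S,\Pi_i)$ is a seam. The scar $H(A)$ contains $x_0$ and $S$, and the scar $H(B)$ contains $y_0$ and $S$. So (a) follows from \eqref{eq:Sloc} and (N1).

To check (b), suppose that $\omega$ is tame. Let $D\neq B$ be a cluster of $\omega$ contained in $F$. Its scar meets $S$. If $D$ were not contained in $X_{i+w}$, then each of the links $\Pi_{i+d+1},\dots,\Pi_{i+w}$ would contain edges of both $H(D)$ and $H(B)$, contrary to (N3). So $D\subseteq X_{i+w}$. Symmetrically, every cluster of $\omega$ in $F$ other than $A$ avoids $X_{i-w}$. Therefore
\[
F\cap X_{i-w}\subseteq A\subseteq F\cap X_{i+w},\qquad F\setminus X_{i+w}\subseteq B\subseteq F\setminus X_{i-w}.
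\]
As $i$ is balanced, at least three quarters of $A$ lies in $X_i$ and at least three quarters of $B$ lies outside $X_i$. So $\Pi_i$ separates at least $9/16$ of the pairs in $A\times B$, and $\Phi(\omega,S)=1$.

By \eqref{eq:Sloc}, one set $S$ arises from at most $2d+2$ indices. Different clusters $F$ give different sets $S$. This proves \eqref{eq:lower}.

\smallskip
Combining \eqref{eq:upper} and \eqref{eq:lower} with Lemma~\ref{lem:remove} gives
\[
\E[N_m\mathbf 1_{\mathcal E}]\le L^{-3\alpha/4+o(1)}\,\E N_{m/4}+\text{a negligible quantity}.
\]
Since $N_m\le9L^2$ and $\P(\mathcal E^c)$ is negligible, the lemma follows.
\end{proof}

\subsection{Completing the induction}\label{ss:iter}

Fix an integer $J$ and apply Lemma~\ref{lem:rec} $J$ times, starting from $m=4^J\lceil L^\alpha\rceil$. For large $L$ we have $m\le L^{2\alpha}$, so
\[
\E N_{L^{2\alpha}}\le9L^{2-J\alpha/2}+\text{a negligible quantity}.
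\]
As $J$ and $\alpha$ are arbitrary, Theorem~\ref{thm:neck} holds for $k$-chains, for every $q$ and every $\alpha$.

Now suppose that the scar of a $\Lambda$-cluster $F$ has a $k$-necklace of length $m\ge L^\alpha$. Let $Y$ be the set of endpoints of the edges of one link, so that $|Y|\le2k$. The set $F\setminus Y$ is a union of at most $8k$ clusters of the $(q+2k)$-region $\Lambda\setminus Y$, and their scars in that region avoid the chosen link. Among any three consecutive classes, at least one meets $F$. So one of these clusters meets at least $(m/3-2k)/(8k)$ classes. By (N1), its scar has a $k$-chain of length at least $L^{\alpha/2}$ when $L$ is large.

There are only polynomially many possible sets $Y$. A union bound therefore gives the theorem for $k$-necklaces, and completes the induction. \qed

\section{Firebreaks}\label{s:fire}

In \S\ref{ss:break} we show that a scar keeps its connections for time $L^{-\gamma}$. We deduce Theorem~\ref{thm:rare} in \S\ref{ss:rare}, Theorem~\ref{thm:dim} in \S\ref{ss:dim} and Theorem~\ref{thm:arm} in \S\ref{ss:arm}.

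\subsection{Scars resist regrowth}\label{ss:break}

Fix $\gamma\in(0,1]$ and a regular set $\Lambda$ at scale $L$. Put
\[
h=L^{-\gamma},\qquad k=\lceil50/\gamma\rceil,\qquad M=L^{\gamma/100}.
\]
Call a $\Lambda$-cluster \emph{sturdy} if its scar has no $k$-necklace of length at least $M$. Theorem~\ref{thm:neck} concerns deterministic times, so we first transfer it to the times of fires.

\begin{lemma}[Burnt clusters are sturdy]\label{lem:sturdy}
The expected number of fires during $[t,t+1]$ that burn a $\Lambda$-cluster that is not sturdy is negligible.
\end{lemma}

\begin{proof}
A fire removes some $\Lambda$-clusters entirely and leaves the others unchanged. So a non-sturdy cluster that burns during $[t,t+1]$ was either present at time $t$ or created by a growth mark during $(t,t+1]$. The expected number of the first kind is negligible by Theorem~\ref{thm:neck}.

If a mark at $v$ creates the cluster $F$, then $H(F)$ is the union of the edges at $v$ and the scars of at most four earlier clusters. If $F$ is not sturdy, then by (N1) one of these earlier scars has a $k$-necklace of length at least $(M-5)/4$. Marks arrive in $\Lambda$ at total rate at most $9L^2$, independently of the past. So Theorem~\ref{thm:neck} also bounds the expected number of the second kind.
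\end{proof}

Suppose that a fire at time $s$ burns the $\Lambda$-cluster $F$. Its \emph{firebreak} $G$ is the graph formed by those edges of $H(F)$ neither of whose endpoints has a growth mark during $(s,s+h]$. All endpoints of edges of $G$ are vacant throughout $[s,s+h]$.

\begin{proposition}[Firebreaks last]\label{prop:firebreak}
Let $L$ be large. Suppose that a fire at a stopping time $s$ burns a sturdy $\Lambda$-cluster $F$, and let $x,y\in F$ be distinct sites chosen using the history up to time $s$. Given that history, with probability at least $1-L^{-\gamma/10}$, the sites $x$ and $y$ are connected in $G$ and at most $L^\gamma$ bridges of $G$ separate them.
\end{proposition}

\begin{proof}
Call an edge of $H(F)$ \emph{lost} if it is not in $G$. Any $j$ lattice edges include at least $j/7$ vertex-disjoint ones. By the strong Markov property, they are all lost with probability at most $p^j$, where $p=(2h)^{1/7}$. With $C_k$ as in Lemma~\ref{lem:count}, for large $L$,
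\[
\theta:=(C_kM)^3p\le L^{-\gamma/9}.
\]

The graph $H(F)$ has $O(L^2)$ faces. By Lemma~\ref{lem:count} for family (a), the probability that some simple dual path with exactly $k$ edges is entirely lost is $O(L^4\theta^k)=O(L^{-3/2})$. Outside this event, every bond of $H(F)$ with at most one edge in $G$ has at most $k$ edges.

If $x$ and $y$ are not connected in $G$, then some bond separating them is entirely lost. By Lemma~\ref{lem:count} for family (b), the probability that this happens for a bond with at most $k$ edges is at most $\sum_{j\ge1}\theta^j\le2\theta$.

If $x$ and $y$ are connected in $G$ and a bridge $e$ of $G$ separates them, then some bond of $H(F)$ separating them has $e$ as its only edge in $G$. The expected number of edges $e$ that arise in this way from bonds with at most $k$ edges is at most
\[
\sum_{j=1}^kj\,(C_kM)^{3j}p^{j-1}\le2(C_kM)^3 .
\]
By Markov's inequality, their number exceeds $L^\gamma$ with probability at most $L^{-9\gamma/10}$. The three error probabilities sum to at most $L^{-\gamma/10}$.
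\end{proof}

\subsection{Branching fires are rare}\label{ss:rare}

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
It suffices to prove the bound $(L/r)^6L^{4\gamma}$ for each $\gamma\in(0,1]$.

\smallskip
\emph{Fixing the feet.} Let $b=\lfloor r/10\rfloor$. Partition $\{1,\dots,n\}$ into intervals with lengths in $[b,2b)$, and call a product of two of these intervals a \emph{block}. The feet of an $r$-tripod in $Q$ lie in three blocks $\beta_1,\beta_2,\beta_3$ that meet $Q$ and are at mutual distance at least $6b$. There are $O((L/r)^6)$ such triples. Fix one, and let $\Lambda$ be the union of all other blocks that meet $Q$.

The set $\Lambda$ is regular at scale $L$. Its diameter is at most $2L$. Within distance $\log L$ of any of its sites it agrees with the plane, a half-plane, a quadrant or the complement of a quadrant, and in each case the rings are connected.

Each leg of the tripod avoids the blocks containing the other two feet. Stop each leg just before it first enters its own block. This shows that a fire containing the tripod burns a $\Lambda$-cluster adjacent to all of $\beta_1,\beta_2,\beta_3$. Call any fire with this last property \emph{linking}. It remains to show that the expected number of linking fires during $[t,t+1]$ is at most $L^{3\gamma}$.

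\smallskip
\emph{Successful fires.} For each linking fire choose, by a fixed rule, such a cluster $F$ and sites $y_i\in F$ adjacent to $\beta_i$, for $i=1,2,3$. Call the fire \emph{successful} if $F$ is sturdy and the conclusion of Proposition~\ref{prop:firebreak} holds for both $(y_1,y_2)$ and $(y_1,y_3)$. By that proposition and Lemma~\ref{lem:sturdy}, the expected number of linking fires is at most twice the expected number of successful fires, plus a negligible quantity. We will show that
\begin{equation}\label{eq:window}
\text{a time interval of length $h$ contains at most $8L^\gamma+2$ successful fires.}
\end{equation}
As $[t,t+1]$ is covered by $L^\gamma+1$ such intervals, this will finish the proof.

To a successful fire associate a minimal subtree of its firebreak $G$ that contains $y_1,y_2,y_3$. At most $2L^\gamma$ edges of this tree are bridges of $G$. Extend the tree by a \emph{pendant edge} from each $y_i$ into $\beta_i$, and call the result $\mathcal T$.

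Consider two successful fires in an interval of length $h$. Let $G$ and $\mathcal T$ belong to the earlier one, and let $F'$ and $\mathcal T'$ belong to the later one. All endpoints of edges of $G$ are vacant just before the later fire, so they are outside $F'$. Every edge of $\mathcal T'$ has an endpoint in $F'$. Hence $\mathcal T$ and $\mathcal T'$ are edge-disjoint.

\smallskip
\emph{Crossings.} The two trees may still share vertices. Say that they \emph{cross} at $v\in\Lambda$ if the four edges at $v$ belong alternately to $\mathcal T$ and $\mathcal T'$. In that case $v\notin F'$, so both edges of $\mathcal T'$ at $v$ lead into $F'$. Thus $F'\cup\{v\}$ contains a cycle through these two edges. This cycle separates the two neighbours of $v$ in $\mathcal T$, and it meets $G$ only at $v$. At least one of the two edges of $\mathcal T$ at $v$ is not pendant, and that edge must be a bridge of $G$.

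So $\mathcal T$ can be crossed by later trees at no more than $4L^\gamma$ sites. By edge-disjointness, each of these sites is used by at most one later tree.

Colour the trees in the interval from the latest to the earliest, giving different colours to trees that cross. At most $4L^\gamma+1$ colours are needed. If \eqref{eq:window} failed, three trees would have the same colour, and so no two of them would cross. At each shared vertex of $\Lambda$ we could then pull them apart while keeping the drawing planar. Contracting the three trees (except their pendant edges) and the three blocks would give a planar drawing of $K_{3,3}$. This contradiction proves \eqref{eq:window}.
\end{proof}

\subsection{The dimension of branching fires}\label{ss:dim}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
We apply Theorem~\ref{thm:rare} with $\gamma=\varepsilon/10$. In this proof $C$ depends only on $\varepsilon$. The expected number of trees burnt during $[t,t+1]$ is at most $2n^2$, since each was present at time $t$ or grew afterwards. So we may assume that $\lambda$ is small in (i) and that $R$ is large in (ii).

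(i) Let $D\le n$ be a large power of two. There is a family of at most $C(n/D)^2$ squares of side $\min(n,4D)$ such that every fire with diameter in $[D,2D)$ lies in one of them. A fire of the kind considered, with diameter in this range, contains a $D^{1-\varepsilon/10}$-tripod and has at most $(2D)^{2-\varepsilon}$ trees. The expected number of trees in these fires is therefore at most
\[
C\,(n/D)^2\,D^{6\varepsilon/10}\,D^{\varepsilon/10}\,D^{2-\varepsilon}=C\,n^2D^{-3\varepsilon/10}.
\]
Summing over $D\ge\lambda^{-1/3}/2$ gives at most $C\lambda^{\varepsilon/10}n^2$. A fire of diameter less than $\lambda^{-1/3}$ has at most $4\lambda^{-2/3}$ trees, and strikes occur at total rate $\lambda n^2$. So these fires contribute at most $4\lambda^{1/3}n^2$.

(ii) Cover $\G$ by at most $4(n/R)^2$ squares $Q_0$ of $R\times R$ sites. For each $Q_0$ there is a square $Q$ of side $\min(n,3R)$ that contains $B_R(x)$ for all $x\in Q_0$. Suppose that $(F,x)$ is a pair of the kind considered, with $x\in Q_0$. Then $F$ contains an $R^{1-\varepsilon/10}$-tripod inside $Q$. Also $|F\cap Q_0|\le R^{2-\varepsilon}$, because $Q_0\subseteq B_R(x)$. The calculation in (i), with $R$ in place of $D$, gives the result.
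\end{proof}

\subsection{Vacant arms}\label{ss:arm}

\begin{proof}[Proof of Theorem~\ref{thm:arm}]
Take $\Lambda=B_L(z)$, which is regular at scale $L$. By stationarity, $z$ burns at the same rate as it becomes occupied, namely $\P(z\notin\eta_0)$. Strikes inside $\Lambda$ occur at rate at most $9\lambda L^2$. If $z$ burns because of a strike outside $\Lambda$, then its $\Lambda$-cluster contains a site $y$ at distance $L$ from $z$.

By Lemma~\ref{lem:sturdy} and Proposition~\ref{prop:firebreak}, the fires that burn $z$ and leave a firebreak connecting $z$ to such a site $y$ occur at rate at least
\[
a=\tfrac12\big(\P(z\notin\eta_0)-9\lambda L^2-L^{-K}\big).
\]
Each of them is followed by an interval of length $h=L^{-\gamma}$ during which the required vacant path exists. These intervals are disjoint, because $z$ stays vacant during each of them and so cannot burn again. For every integer $\tau\ge1$, the expected time in $[0,\tau+h]$ during which the path exists is therefore at least $ah\tau$. Divide by $\tau+h$, use stationarity, and let $\tau\to\infty$.
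\end{proof}

\end{document}
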